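\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{defn*}{Definition}

\newcommand{\Tr}[1]{\mathrm{Tr}(#1)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\TFD}{\mathrm{T}(\mathrm{FD})}

\title{Schur orthogonality and character limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Levit, Slutsky and Vigdorovich that distinct characters of an irreducible higher rank lattice tend to zero off the center, provided the ambient group has a non-compact Kazhdan factor. We start from the same two known properties of the lattice as they do, namely character rigidity and spectral gap for finite-dimensional representations. The deduction consists of a continuous form of Schur orthogonality and one application of the Krein--Milman theorem.
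\end{abstract}

\maketitle

\section{Introduction}

For a countable group $\Gamma$, write $\Tr{\Gamma}$ for the set of its \emph{traces}, that is, the positive definite class functions with value $1$ at the identity. With pointwise convergence this is a compact metrizable convex set. Its extreme points are the \emph{characters} of $\Gamma$. A non-zero finite-dimensional unitary representation $\pi$ gives the trace $\chi_\pi=\frac{1}{\dim\pi}\tr\circ\,\pi$. The \emph{finite-dimensional characters} are the traces $\chi_\pi$ with $\pi$ irreducible.

The purpose of this note is a short proof of the main result of \cite{LSV}.

\begin{thm}[Levit--Slutsky--Vigdorovich]\label{thm:main}
Let $\Gamma$ be an irreducible lattice in a semisimple Lie group $G$ having finite center, real rank at least two, and a non-compact simple factor with property (T). Then every sequence $\varphi_n$ of pairwise distinct characters of $\Gamma$ satisfies
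\[
\lim_{n\to\infty}\varphi_n(\gamma)=0\qquad\forall\gamma\in\Gamma\setminus\mathrm{Z}(\Gamma).
\]
\end{thm}

As usual $G$ is connected. It may have compact factors, and irreducibility means that $\Gamma H$ is dense in $G$ for each non-compact closed normal subgroup $H$.

Like \cite{LSV}, we take two facts about $\Gamma$ from the literature (Theorem \ref{thm:inputs}). The first is character rigidity, a deep theorem which we do not reprove. It reduces Theorem \ref{thm:main} to finite-dimensional characters, but says nothing about their values. The second is property $\TFD$, a uniform spectral gap for finite-dimensional representations. The work lies in getting from these two facts to a limit theorem, and is done by the following statement.

\begin{thm}\label{thm:general}
Let $\Gamma$ be a countable group with property $\TFD$. Let $N\subset\Gamma$ be a subset such that each character of $\Gamma$ is finite-dimensional or vanishes outside $N$. Let $\pi_n$ be non-zero finite-dimensional unitary representations such that
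\begin{equation}\label{eq:multiplicity}
\lim_{n\to\infty}\frac{\dim\Hom_\Gamma(\sigma,\pi_n)}{\dim\pi_n}=0
\end{equation}
for every finite-dimensional irreducible unitary representation $\sigma$. Then $\chi_{\pi_n}(\gamma)\to0$ for all $\gamma\in\Gamma\setminus N$.
\end{thm}

\subsection*{Relation to invariant random subgroups}
The representations in Theorem \ref{thm:general} may be reducible. Permutation representations then give the following case of the Benjamini--Schramm convergence theorem of \cite{ABB}. That it can be reached through characters is pointed out in \cite{LSV}.

\begin{cor}\label{cor:BS}
Let $\Gamma$ be as in Theorem \ref{thm:main} and let $\Gamma_n\le\Gamma$ be finite-index subgroups with $[\Gamma:\Gamma_n]\to\infty$. For each non-central $\gamma\in\Gamma$, the proportion of points of $\Gamma/\Gamma_n$ fixed by $\gamma$ tends to zero.
\end{cor}

\subsection*{Spectral gap and a face of the simplex of traces}
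Character rigidity concerns extreme points, while a limit of characters is a priori only a trace. In \cite[\S\S3--5]{LSV} this is overcome by proving that the limit is extreme, through an analysis of the conjugation representation of a trace. The limit is then shown to be non-amenable. This uses norm estimates for tensor squares, and a Fell topology argument bounding the number of characters of each dimension.

We need none of these steps. Spectral gap extends the usual inner product of characters of a finite group to a \emph{non-negative} and \emph{continuous} pairing on $\Tr{\Gamma}$. Hence the traces orthogonal to all finite-dimensional characters form a closed face. This face contains the limits in question, and character rigidity applies to all of its extreme points.

The longer route of \cite{LSV} also gives results that we do not address, such as the Bauer property of $\Tr{\Gamma}$ for Kazhdan groups and a limit theorem for congruence characters in the absence of a Kazhdan factor.

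\subsection*{Earlier work}
The ingredients have well-known sources. The element $p$ in Lemma \ref{lem:pairing} is a version of the Kazhdan projection \cite{AW,DN}. Applying spectral gap to $\pi\otimes\overline\sigma$ in order to isolate $\sigma$ is the idea behind Wang's theorem \cite{Wang}. It is used in \cite[Lemma 5.5]{LSV} and, with Kazhdan projections, in \cite{Was,Mor}. Dogon and Vigdorovich \cite{DV} have a general framework for passing spectral gap to limits of traces, and Slutsky \cite{Slu} has extended the Bauer property to invariant traces on $C^*$-algebras.

Closest to our argument is the unique trace theorem of Boutonnet and Houdayer for weakly mixing representations \cite[Corollary D]{BH}, which also applies character rigidity to the extreme components of a trace. Relatedly, \cite[Theorem B]{Hou} states character rigidity for arbitrary traces. That stronger form could be combined with the weak mixing of Fell limits, shown in the proof of \cite[Proposition 6.7]{LSV}, to obtain Theorem \ref{thm:main}. We use rigidity for extreme traces only. Our contribution is the observation that a single pairing both controls the limit and reduces the problem to extreme points.

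\subsection*{Structure of the paper}
In \S\ref{sec:traces} we fix notation and state the two quoted facts. The proofs of the three results above are in \S\ref{sec:limits}. The references for the quoted facts usually exclude compact factors, so in \S\ref{sec:compact} we check that both facts hold in the generality of Theorem \ref{thm:main}. A reader who accepts them in the form quoted in \cite{LSV} can omit that section.

\section{Traces and characters}\label{sec:traces}

Let $\Gamma$ be a countable group and $C^*(\Gamma)$ its full $C^*$-algebra. All representations are unitary, and we extend them to $C^*(\Gamma)$. Likewise each trace $\varphi$ extends to a state on $C^*(\Gamma)$, denoted by the same letter. For fixed $x\in C^*(\Gamma)$ the affine function $\varphi\mapsto\varphi(x)$ is continuous on $\Tr{\Gamma}$, because states have norm one and $x$ is a norm limit of elements of $\mathbb{C}[\Gamma]$.

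If $\varphi$ and $\psi$ are traces then so is the pointwise product $\varphi\overline\psi$. For finite-dimensional representations we have $\chi_\pi\overline{\chi_\sigma}=\chi_{\pi\otimes\overline\sigma}$.

\subsection*{Spectral gap and character rigidity}
Property $\TFD$ of Lubotzky and Zimmer \cite{LZ} asks that the trivial representation be isolated among the finite-dimensional irreducible ones. We use it in the following explicit form.

\begin{defn*}
The group $\Gamma$ has \emph{property $\TFD$} if there are a finite set $S\subset\Gamma$ and a constant $\kappa>0$ such that
\begin{equation}\label{eq:gap}
\sum_{s\in S}\|\pi(s)v-v\|^2\ge\kappa\|v\|^2
\end{equation}
for every non-trivial finite-dimensional irreducible representation $\pi$ and every vector $v$ in its space.
\end{defn*}

\begin{thm}\label{thm:inputs}
Let $\Gamma$ be a lattice as in Theorem \ref{thm:main}. Then
\begin{enumerate}
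\item each character of $\Gamma$ is finite-dimensional or vanishes outside $\mathrm{Z}(\Gamma)$, and
\item $\Gamma$ has property $\TFD$.
\end{enumerate}
\end{thm}

We quote this theorem for center-free $G$ without compact factors, and derive the general case in \S\ref{sec:compact}. Item (1) is due to Peterson. For published proofs see \cite{BH,BBHP}, and for the statement see \cite[Theorem B]{BBH} and \cite[Theorem B]{Hou}. Item (2) follows from Kazhdan's theorem \cite[Theorem 1.7.1]{BHV} if $G$ is simple, and is \cite[Corollary 2.6(i)]{LZ} otherwise.

\section{Orthogonality and character limits}\label{sec:limits}

\begin{lemma}[Schur orthogonality]\label{lem:pairing}
Let $\Gamma$ be a countable group with property $\TFD$. There is a pairing
\[
\langle\cdot,\cdot\rangle:\Tr{\Gamma}\times\Tr{\Gamma}\to[0,\infty),
\]
continuous and affine in the first variable, such that all non-zero finite-dimensional representations $\pi$ and $\sigma$ satisfy
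\begin{equation}\label{eq:schur}
\langle\chi_\pi,\chi_\sigma\rangle=\frac{\dim\Hom_\Gamma(\sigma,\pi)}{\dim\pi\cdot\dim\sigma}.
\end{equation}
\end{lemma}

\begin{proof}
Take $S$ and $\kappa$ as in \eqref{eq:gap}, and let $h(t)=\max\{0,1-t/\kappa\}$. Define two positive elements of $C^*(\Gamma)$ by
\[
\Delta=\sum_{s\in S}(s-1)^*(s-1),\qquad p=h(\Delta).
\]
In the trivial representation $\Delta$ acts as $0$, so $p$ acts as $1$. In any other finite-dimensional irreducible representation $\Delta\ge\kappa$, so $p$ acts as $0$. Thus in every finite-dimensional representation $p$ acts as the projection onto the invariant vectors. Set
\[
\langle\varphi,\psi\rangle=(\varphi\overline\psi)(p).
\]
This is the value of a state at a fixed positive element, so it is non-negative, and it is continuous and affine in $\varphi$. Equation \eqref{eq:schur} holds since the space of invariant vectors of $\pi\otimes\overline\sigma$ is $\Hom_\Gamma(\sigma,\pi)$.
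\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Consider the compact convex set
\[
F=\{\varphi\in\Tr{\Gamma}\;:\;\langle\varphi,\chi\rangle=0\text{ for every finite-dimensional character }\chi\}.
\]
By \eqref{eq:multiplicity}, \eqref{eq:schur} and continuity, $F$ contains every accumulation point of the sequence $\chi_{\pi_n}$. As $\Tr{\Gamma}$ is compact, it suffices to show that all members of $F$ vanish outside $N$.

The pairing is non-negative, so if a proper convex combination of two traces lies in $F$ then both traces do. Hence every extreme point of $F$ is a character of $\Gamma$. It is not finite-dimensional, because $\langle\chi,\chi\rangle>0$ for finite-dimensional $\chi$ by \eqref{eq:schur}. Therefore it vanishes outside $N$. By the Krein--Milman theorem, so does every member of $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:inputs}, the hypotheses on $\Gamma$ in Theorem \ref{thm:general} hold with $N=\mathrm{Z}(\Gamma)$. The terms $\varphi_n$ that are not finite-dimensional already vanish outside $N$ and can be discarded. We may thus assume that $\varphi_n=\chi_{\pi_n}$ with the $\pi_n$ irreducible and pairwise inequivalent. For each irreducible $\sigma$, the numerator in \eqref{eq:multiplicity} is non-zero for at most one $n$ by Schur's lemma. So Theorem \ref{thm:general} applies.
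\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BS}]
The proportion in question is $\chi_{\pi_n}(\gamma)$ for $\pi_n=\ell^2(\Gamma/\Gamma_n)$. Frobenius reciprocity gives $\dim\Hom_\Gamma(\sigma,\pi_n)\le\dim\sigma$, which implies \eqref{eq:multiplicity}.
\end{proof}

\section{The center and compact factors}\label{sec:compact}

It remains to deduce Theorem \ref{thm:inputs} from the case where $G$ is center-free and has no compact factors. The point is that both of its assertions pass to finite central extensions.

\begin{proof}[Proof of Theorem \ref{thm:inputs}]
Let $K$ be the compact normal subgroup of $G$ generated by the center and the compact simple factors. The group $G/K$ is center-free and has no compact factors. It has the same real rank as $G$, and it has a Kazhdan simple factor. The image $\Lambda$ of $\Gamma$ is an irreducible lattice in $G/K$, and $\mathrm{Z}(\Lambda)$ is trivial by Borel density. By the quoted case, $\Lambda$ has property $\TFD$, and each of its characters is finite-dimensional or equals $\delta_e$.

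The kernel $C=\Gamma\cap K$ of the map $\Gamma\to\Lambda$ is finite. The product $H$ of the non-compact simple factors centralizes $K$, so the dense subgroup $\Gamma H$ normalizes $C$. Hence $C$ is normal in the connected group $G$, and is therefore central.

\emph{Item (2).} Let $S$ and $\kappa$ witness property $\TFD$ for $\Lambda$. Let $\pi$ be a non-trivial finite-dimensional irreducible representation of $\Gamma$. Either $\pi$ factors through $\Lambda$, or $C$ acts by a non-trivial scalar homomorphism $\omega$, in which case $\sum_{c\in C}|\omega(c)-1|^2=2|C|$. So \eqref{eq:gap} holds for $\Gamma$, with the preimage of $S\cup\{e\}$ and the constant $\min\{\kappa,2\}$.

\emph{Item (1).} Let $\psi$ be a character of $\Gamma$ that is not finite-dimensional, and let $\pi$ be its GNS representation. The von Neumann algebra $\pi(\Gamma)''$ is a factor \cite[Chapter 11]{BdlH}. It follows that $C$ acts by scalars, so $|\psi|^2$ descends to a trace on $\Lambda$. It also follows that $\pi$ has no non-zero finite-dimensional subrepresentation. Indeed, the factor would act faithfully on such a subrepresentation and so would be a matrix algebra, making $\psi$ finite-dimensional. By \cite[Proposition A.1.12]{BHV}, the representation $\pi\otimes\overline\pi$ has no non-zero finite-dimensional subrepresentation either.

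Apply Lemma \ref{lem:pairing} to $\Lambda$. For a finite-dimensional character $\chi$ of $\Lambda$, the open set $\{\varphi:\langle\varphi,\chi\rangle>0\}$ contains $\chi$ and no other finite-dimensional character. These characters thus form a discrete, hence countable, subspace of $\Tr{\Lambda}$. Choquet's theorem now gives a convex decomposition
\[
|\psi|^2=a\,\delta_e+\sum_\chi a_\chi\,\chi ,
\]
where $\chi$ runs over the finite-dimensional characters of $\Lambda$. If some $a_\chi$ were positive, the GNS representation of $\chi$ would embed in that of $|\psi|^2$ by \cite[Proposition C.5.1]{BHV}, and hence in $\pi\otimes\overline\pi$. This was just excluded. So $|\psi|^2=\delta_e$ on $\Lambda$, which means that $\psi$ vanishes outside $C\subset\mathrm{Z}(\Gamma)$.
\end{proof}

\end{document}
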